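\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbb{I}_{\{#1\}}}
\newcommand{\Wbar}{\overline{W}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[The derivative martingale on the sphere]{A short proof of the
convergence of the derivative martingale of branching Brownian motion
in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stasi\'nski, Berestycki and Mallein proved that, almost surely, the
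derivative martingale of a branching Brownian motion in $\R^d$ converges
in almost every direction, and also as a random measure on the sphere.
We give a short and elementary proof of their theorem.

We stop the whole process when it leaves a growing ball, and use the
reflection principle to show that the stopped martingale is bounded in
$L^p$ for some $p>1$. The theorem then follows by dominated convergence.
The argument also yields almost sure convergence in $L^p(\Sph)$, for the
optimal range of $p$ when $d\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

A branching Brownian motion in $\R^d$, $d\geq1$, starts with one particle
at the origin. Each particle moves as a standard Brownian motion and is
replaced by two particles at rate $1$, independently of the others. Let
$\calN_t$ be the population at time $t$. For $j\in\calN_t$ and $s\leq t$,
let $X_s(j)$ be the position of the ancestor of $j$ at time $s$, and let
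$(\calG_t)$ be the filtration of the process. We write $\sigma$ for the
surface measure on $\Sph$ (the counting measure if $d=1$), and
$\langle f,g\rangle:=\int fg\,\dd\sigma$.

Given a direction $\theta\in\Sph$, put
$Y^\theta_t(j):=\sqrt2\,t-X_t(j)\cdot\theta$. The critical additive
martingale and the derivative martingale in this direction are
\[
  W_t(\theta):=\sum_{j\in\calN_t}e^{-\sqrt2\,Y^\theta_t(j)},
  \qquad
  Z_t(\theta):=\sum_{j\in\calN_t}Y^\theta_t(j)\,e^{-\sqrt2\,Y^\theta_t(j)}.
\]
For a fixed $\theta$ they depend only on a one-dimensional branching
Brownian motion, so the theorem of Lalley and Sellke \cite{LS} states that
\begin{equation}\label{eq:LS}
  \P\Big(\lim_{t\to\infty}Z_t(\theta)
  \text{ exists and lies in }(0,\infty)\Big)=1 .
\end{equation}

This limit has infinite mean, and \eqref{eq:LS} does not tell us whether
it is integrable in $\theta$, or whether one can exchange the limit with
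an integral over the sphere. Stasi\'nski, Berestycki and Mallein
\cite[Theorem~1.3]{SBM} answered both questions positively. Their theorem
is used by Berestycki, Kim, Lubetzky, Mallein and Zeitouni \cite{BKLMZ} to
describe the extremal point process in $\R^d$. Our purpose is to give it a
simple proof. It is part (i) of the following statement, and we shall
deduce it from part (ii).

\begin{theorem}\label{thm:main}
Let $d\geq1$, and let $p\in(1,2]$ satisfy $(p-1)(d-1)<1$. The following
hold almost surely.
\begin{enumerate}
\item[(i)] There is a measurable set $\Theta\subset\Sph$ of full measure
on which $Z_\infty(\theta):=\lim_{t\to\infty}Z_t(\theta)$ exists. Setting
$Z_\infty:=0$ outside $\Theta$, we have
\[
  \lim_{t\to\infty}\langle Z_t,f\rangle=\langle Z_\infty,f\rangle
  \quad\text{for all bounded measurable }f,
\]
and $0<\langle Z_\infty,1\rangle<\infty$.
\item[(ii)] The function $Z^*(\theta):=\sup_{t\geq0}|Z_t(\theta)|$ belongs
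to $L^p(\sigma)$, and $Z_t\to Z_\infty$ in $L^p(\sigma)$.
\end{enumerate}
\end{theorem}

Apart from the many-to-one formula, the only earlier result on branching
processes that we use is \eqref{eq:LS}. It is needed only for the strict
positivity of the limit, for which \cite{SBM} also relies on it.

Graham, Mytnik and Ryzhik \cite[Theorem~1.1]{GMR} recently proved that for
$d\geq3$, almost surely, $Z_\infty\notin L^p(\sigma)$ when
$p\geq\frac{d-1}{d-2}$. They left open whether this threshold is sharp. A
few more lines of our argument show that it is.

\begin{theorem}\label{thm:sharp}
If $d\geq3$, then Theorem~\ref{thm:main}(ii) holds almost surely for every
$p\in(1,\frac{d-1}{d-2})$.
\end{theorem}

\section{Strategy of the proof}

The proof in \cite{SBM}, which is the only earlier one we know, kills
particles at a curved barrier and builds a new non-negative martingale
from the survivors. This requires a harmonic function for Brownian motion
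below a curve, the asymptotics of that function, and the almost sure
behaviour of the associated conditioned process. The new martingale is
shown to be uniformly integrable by a spinal decomposition, and must then
be compared with $Z$.

We keep from \cite{SBM} the idea of confining the particles to a ball of
radius $\sqrt2\,t+O(\log t)$, but we kill no particle and work with $Z$
itself. We stop the entire process at the first integer time $T$ by which
a particle has left the ball. This time does not depend on $\theta$, and
the stopped process is automatically a martingale. To bound its $n$th
increment in $L^p$, we replace the curved barrier on $[0,n]$ by a constant
one. The reflection principle then gives a factor $n^{-3/2}$, while the
height of the barrier costs only $n^{(p-1)(d-1)/2}$, up to logarithms. The
product is summable when $p$ is close to $1$.

The tools are not new. Bounding a branching martingale in $L^p$ by applying
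a moment inequality twice, once over times and once over particles, is the
method of Biggins \cite{Biggins}; see \cite[Appendix~A]{BV} for similar
estimates on the subcritical derivative martingale. The closest argument
to ours is that of Kolesko and Meiners \cite{KM}, who combine this method
with a constant barrier and the many-to-one formula to study additive
martingales at complex boundary parameters. Our bound on the radius is a
consequence of \cite[Lemma~3.1]{Mallein}, as noted in \cite{SBM}. We prove
it directly by averaging $W_t$ over the sphere, which is an instance of
the method of mixtures \cite{Robbins}.

Section~\ref{sec:tools} contains two classical estimates.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.
Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp} and is not needed
for Theorem~\ref{thm:main}.

\section{Brownian motion above a level, and a moment inequality}
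\label{sec:tools}

Throughout, $B$ is a standard real Brownian motion started from $0$.

\begin{lemma}\label{lem:reflection}
For each $\beta>0$ there is $C_\beta<\infty$ such that, for all $a\geq1$
and $t>0$,
\[
  \E\Big[(1+|B_t|)^2e^{-\beta B_t}\ind{\min_{s\leq t}B_s\geq-a}\Big]
  \leq C_\beta\,a^3e^{\beta a}\,t^{-3/2}.
\]
\end{lemma}

\begin{proof}
By the reflection principle, on the event in question $B_t+a$ has density
\[
  \frac{e^{-(y-a)^2/2t}}{\sqrt{2\pi t}}\big(1-e^{-2ay/t}\big)
  \leq a\,y\,t^{-3/2},\qquad y>0 .
\]
Since $1+|y-a|\leq a(2+y)$, we can take
$C_\beta=\int_0^\infty y(2+y)^2e^{-\beta y}\,\dd y$.
\end{proof}

The second estimate is due to von Bahr and Esseen \cite{vBE}. We recall
its proof.

\begin{lemma}\label{lem:vBE}
Let $p\in(1,2]$, and let $\xi_1,\dots,\xi_m\in L^p$ be martingale
differences, for instance independent centred variables. Then
\[
  \E|\xi_1+\dots+\xi_m|^p\leq2\sum_{i=1}^m\E|\xi_i|^p .
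\]
\end{lemma}

\begin{proof}
The function $\psi(x)=\operatorname{sgn}(x)|x|^{p-1}$ satisfies
$|\psi(x+u)-\psi(x)|\leq2|u|^{p-1}$. Integrating in $u$ gives
$|x+y|^p\leq|x|^p+p\,\psi(x)y+2|y|^p$. Take $x=\xi_1+\dots+\xi_{m-1}$ and
$y=\xi_m$. The middle term has mean zero, and we conclude by induction.
\end{proof}

\section{Branching Brownian motion in a growing ball and the stopped
martingale}
\label{sec:main}

We omit $\theta$ from the notation when it is fixed. The many-to-one
formula (see e.g.\ \cite{HR}), combined with Girsanov's theorem, states
that for every measurable $F\geq0$,
\begin{equation}\label{eq:mto}
  \E\Big[\sum_{j\in\calN_t}e^{-\sqrt2\,Y_t(j)}F\big(Y_s(j),s\leq t\big)\Big]
  =\E\big[F(B_s,s\leq t)\big].
\end{equation}
In particular $\E W_t=1$ and $\E Z_t=0$. By the branching property,
\begin{equation}\label{eq:branching}
\begin{split}
  W_{t+s}-W_t&=\sum_{j\in\calN_t}e^{-\sqrt2\,Y_t(j)}\big(W^{(j)}_s-1\big),\\
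  Z_{t+s}-Z_t&=\sum_{j\in\calN_t}e^{-\sqrt2\,Y_t(j)}
  \Big(Y_t(j)\big(W^{(j)}_s-1\big)+Z^{(j)}_s\Big),
\end{split}
\end{equation}
where, given $\calG_t$, the pairs $(W^{(j)}_s,Z^{(j)}_s)$ are independent
copies of $(W_s,Z_s)$. Thus $W$ and $Z$ are martingales.

The variables $W_1$ and $Z_1$ are square integrable. Indeed, the genealogy
is independent of the motion and $\#\calN_1$ is geometric, so the
Cauchy--Schwarz inequality gives
\[
  \E\Big[\Big(\sum_{j\in\calN_1}g(Y_1(j))\Big)^2\Big]
  \leq\E\big[(\#\calN_1)^2\big]\,\E\big[g(\sqrt2+B_1)^2\big]<\infty
\]
for $g(y)=e^{-\sqrt2y}$ and for $g(y)=ye^{-\sqrt2y}$.

Finally, $W_t(\theta)$ and $Z_t(\theta)$ are continuous in $\theta$ and
right-continuous in $t$. Suprema and upper and lower limits in $t$ can
therefore be taken along the rationals, and are jointly measurable in
$(\omega,\theta)$. This justifies our uses of Fubini's theorem.

\subsection{A bound on the radius}

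Let $R_t:=\max_{j\in\calN_t}\|X_t(j)\|$ and $\Wbar_t:=\langle W_t,1\rangle$.

\begin{lemma}\label{lem:radius}
With $\kappa=d-1$, we have
\begin{equation}\label{eq:radius}
  \sup_{t\geq0}\Big(R_t-\sqrt2\,t-\frac{\kappa}{2\sqrt2}\log(1+t)\Big)
  <\infty\quad\text{a.s.}
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$, and let $R_tv$, with $v\in\Sph$, be the position of a furthest
particle. The cap $\{\theta:\theta\cdot v\geq\frac{1+t}{2+t}\}$ is the set
of $\theta\in\Sph$ with $\|\theta-v\|^2\leq\frac{2}{2+t}$, so its measure
is at least $c(1+t)^{-(d-1)/2}$, where $c=c(d)>0$. Keeping only this
particle and this cap in $\Wbar_t$, we get
\[
  \Wbar_t\geq c\,(1+t)^{-(d-1)/2}
  \exp\Big(\sqrt2\,\frac{1+t}{2+t}\,R_t-2t\Big),
\]
that is,
\begin{equation}\label{eq:cap}
  \sqrt2\,R_t\leq\Big(1+\frac1{1+t}\Big)
  \Big(2t+\frac{d-1}2\log(1+t)+\log\frac{\Wbar_t}{c}\Big).
\end{equation}
By Fubini's theorem, $\Wbar$ is a non-negative right-continuous
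martingale, so $K:=\sup_t\Wbar_t$ is a.s.\ finite. Replace $\Wbar_t$ by $K$
in \eqref{eq:cap}. The last bracket is then $O(1+t)$, so its product with
$\frac1{1+t}$ is bounded, and \eqref{eq:radius} follows.
\end{proof}

\subsection{An \texorpdfstring{$L^p$}{Lp} bound for the stopped martingale}

For $\kappa\geq0$ and $A\geq1$, let
$\ell(t):=A+\frac{\kappa}{2\sqrt2}\log(1+t)$, and define the stopping time
\[
  T=T_A:=\inf\big\{n\in\{1,2,\dots\}:
  R_s>\sqrt2\,s+\ell(s)\text{ for some }s\leq n\big\}.
\]
Since $Y^\theta_s(j)\geq\sqrt2\,s-R_s$ and $\ell$ is non-decreasing,
\begin{equation}\label{eq:flat}
  \text{on }\{T>n\},\qquad
  \min_{s\leq n}Y^\theta_s(j)\geq-\ell(n)
  \quad\text{for all }j\in\calN_n,\ \theta\in\Sph .
\end{equation}

\begin{proposition}\label{prop:Lp}
If $p\in(1,2]$ and $(p-1)\kappa<1$, then
\[
  \sup_{\theta\in\Sph}\E\Big[\sup_{t\geq0}|Z_{t\wedge T}(\theta)|^p\Big]
  <\infty .
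\]
\end{proposition}

\begin{proof}
Fix $\theta$. Below, $C$ denotes a constant that may change from line to
line and depends only on $p$, $\kappa$ and $A$. As $T$ takes integer
values and $Z_0=0$, for every integer $N\geq1$ we have
\[
  Z_{N\wedge T}=\sum_{n=0}^{N-1}D_n,\qquad
  D_n:=\ind{T>n}(Z_{n+1}-Z_n).
\]
Given $\calG_n$, formula \eqref{eq:branching} expresses $Z_{n+1}-Z_n$ as a
sum of independent centred variables. Since $W_1,Z_1\in L^2$ and $p\leq2$,
Lemma~\ref{lem:vBE} gives
\[
  \E\big[|Z_{n+1}-Z_n|^p\,\big|\,\calG_n\big]
  \leq C\sum_{j\in\calN_n}\big(1+|Y_n(j)|\big)^2e^{-p\sqrt2\,Y_n(j)} .
\]
Multiply by $\ind{T>n}$, which is $\calG_n$-measurable, and take
expectations. Put $\beta:=\sqrt2(p-1)$. Using \eqref{eq:flat}, then
\eqref{eq:mto}, then Lemma~\ref{lem:reflection}, we find for $n\geq1$
\begin{align*}
  \E|D_n|^p
  &\leq C\,\E\Big[\sum_{j\in\calN_n}\big(1+|Y_n(j)|\big)^2
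     e^{-p\sqrt2\,Y_n(j)}\ind{\min_{s\leq n}Y_s(j)\geq-\ell(n)}\Big]\\
  &=C\,\E\Big[(1+|B_n|)^2e^{-\beta B_n}
     \ind{\min_{s\leq n}B_s\geq-\ell(n)}\Big]\\
  &\leq C\,\ell(n)^3\,(1+n)^{(p-1)\kappa/2}\,n^{-3/2}.
\end{align*}
This is summable because $(p-1)\kappa<1$. Also
$\E|D_0|^p=\E|Z_1|^p\leq C$. The $D_n$ are martingale differences, so a
second use of Lemma~\ref{lem:vBE} gives $\sup_N\E|Z_{N\wedge T}|^p\leq C$.
The result follows from Doob's $L^p$ inequality for the right-continuous
martingale $(Z_{t\wedge T})_{t\geq0}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}

Take $\kappa=d-1$. By Proposition~\ref{prop:Lp} and Fubini's theorem,
almost surely,
\[
  \int_{\Sph}\sup_{t\geq0}|Z_{t\wedge T_A}(\theta)|^p\,\sigma(\dd\theta)
  <\infty\quad\text{for every integer }A\geq1 .
\]
By \eqref{eq:radius}, almost surely $T_A=\infty$ for some integer $A$.
Hence $Z^*\in L^p(\sigma)$ almost surely.

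For each fixed $\theta$, Proposition~\ref{prop:Lp} also shows that the
martingales $Z_{t\wedge T_A}(\theta)$ converge a.s. Therefore
$Z_t(\theta)$ converges a.s.\ to a finite limit, and this limit is a.s.\
positive by \eqref{eq:LS}. By Fubini's theorem, the measurable set
\[
  \Theta:=\Big\{\theta\in\Sph:\lim_{t\to\infty}Z_t(\theta)
  \text{ exists and lies in }(0,\infty)\Big\}
\]
almost surely has full measure.

Now fix a realisation for which $Z^*\in L^p(\sigma)$ and $\Theta$ has full
measure. Since $|Z_t-Z_\infty|\leq2Z^*$, dominated convergence gives
$Z_t\to Z_\infty$ in $L^p(\sigma)$, which proves (ii). As $\sigma$ is
finite, the convergence also holds in $L^1(\sigma)$. Thus
$\langle Z_\infty,1\rangle<\infty$, and
$\langle Z_t,f\rangle\to\langle Z_\infty,f\rangle$ for every bounded
measurable $f$. Finally, $\langle Z_\infty,1\rangle>0$ because
$Z_\infty>0$ on $\Theta$. This proves (i). \qed

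\section{The optimal exponent in dimension
\texorpdfstring{$d\geq3$}{at least three}}
\label{sec:sharp}

To enlarge the range of $p$, it is enough to lower $\kappa$ in
\eqref{eq:radius}. The next lemma is a weak form of the integral test in
\cite[Theorem~1.3]{GMR}. We derive it from \eqref{eq:cap}.

\begin{lemma}\label{lem:better}
For every $\epsilon\in(0,1)$, the bound \eqref{eq:radius} holds with
$\kappa=d-2+\epsilon$.
\end{lemma}

\begin{proof}
Define $\ell$ and $T_A$ with $\kappa=d-1$. By \eqref{eq:flat},
\eqref{eq:mto} and the reflection principle, for integers $n\geq1$,
\[
  \E\big[\Wbar_n\ind{T_A>n}\big]
  \leq\sigma(\Sph)\,\P\Big(\min_{s\leq n}B_s\geq-\ell(n)\Big)
  \leq\sigma(\Sph)\,\ell(n)\,n^{-1/2}.
\]
The maximal inequality for the non-negative martingale
$(\Wbar_t\ind{T_A>n})_{t\geq n}$ then gives
\[
  \P\Big(T_A=\infty,\ \sup_{t\geq n}\Wbar_t>n^{-(1-\epsilon)/2}\Big)
  \leq\sigma(\Sph)\,\ell(n)\,n^{-\epsilon/2},
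\]
which is summable along $n=2^k$. Almost surely, $\Wbar$ is bounded and
$T_A=\infty$ for some integer $A$. So the Borel--Cantelli lemma shows that
\[
  K':=\sup_{t\geq0}\,(1+t)^{(1-\epsilon)/2}\,\Wbar_t<\infty
  \quad\text{a.s.}
\]
Replace $\Wbar_t$ by $K'(1+t)^{-(1-\epsilon)/2}$ in \eqref{eq:cap}, and
conclude as in Lemma~\ref{lem:radius}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $d\geq3$ and $1<p<\frac{d-1}{d-2}$, then $p<2$ and $(p-1)(d-2)<1$.
Choose $\epsilon\in(0,1)$ such that $\kappa:=d-2+\epsilon$ satisfies
$(p-1)\kappa<1$. Both Proposition~\ref{prop:Lp} and \eqref{eq:radius} hold
for this $\kappa$, so the argument of Section~\ref{sec:end} applies
unchanged. Taking a sequence of exponents increasing to $\frac{d-1}{d-2}$
gives a single null set for all $p$.
\end{proof}

\end{document}
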